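\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}

\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\T{\mathcal{T}}
\def\Fb{\overline{\mathbb{F}}_p}
\def\E{\mathbf{E}}
\def\Tr{\mathrm{Tr}}
\def\PGL{\mathrm{PGL}_2}
\def\PSL{\mathrm{PSL}_2}
\parindent=3em \parskip=5pt

\centerline{\bf A DEGREE CRITERION FOR PERFECT}
\centerline{\bf CONTINUED FRACTIONS IN $\F_q((T^{-1}))$}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Lasjaunias characterized a family of algebraic continued fractions, called perfect, by the condition that a recurrent sequence in $\F_q$, $q=p^s$, never breaks down. We replace this by a condition on the degrees of the initial terms. The criterion is proved for $s\le 3$, for $p\geq Ms^2$ with $M$ an absolute constant, and in further cases in every odd characteristic. This confirms his prediction for prime fields, while the general criterion which he conjectured is shown to be false. He also conjectured that his recurrence produces every irreducible polynomial over $\F_p$ whose degree $d$ is a power of two. We prove this for $d\le\sqrt{p/M}$ and, when $p\geq M$, for every $d$ with at most $(Mp)^{d/2}$ exceptions.
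\vskip 0.5cm
\noindent\emph{Keywords:} Continued fractions, Fields of power series, Finite fields.
\newline\emph{Mathematics Subject Classification:} 11J70, 11T55, 11T06.

\vskip 1cm
\centerline{\bf 1. Introduction}
\vskip 0.5cm

No continued fraction is known for a real algebraic number of degree at least three. For power series over a finite field, many have been found since the works of Baum and Sweet [BS] and of Mills and Robbins [MR]. Several examples of [MR] belong to a family studied by Lasjaunias in [L1], [L2] and [L3]. The main theorem of [L3] says when a member of this family has a completely regular, or perfect, expansion. One of its conditions is not explicit: it asks for the existence of an infinite sequence in the base field. The paper [L3] offers conjectures on when this sequence exists. The family was later enlarged by Lasjaunias and Yao [LY] and by Ayadi and Lasjaunias [AL], but we know of no progress on these conjectures. They are the subject of this note.

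Throughout, $p$ is an odd prime, $q=p^s$, and $r>1$ is a power of $p$. We write $\F(q)=\F_q((T^{-1}))$. An irrational $\alpha\in\F(q)$ has an expansion $[a_1,a_2,\dots]$ with partial quotients in $\F_q[T]$, and we put $\alpha_n=[a_n,a_{n+1},\dots]$. The integer $1$ counts as a power of two. All constants implied by $O$ and $\ll$ are absolute.

In the second section we introduce the rational maps behind the recurrence. In the third we recall the theorem of [L3], as Proposition A, and the conjectures attached to it. The fourth section contains our results, Theorems B and C, with two corollaries and what remains open. The proofs occupy the last section.

\vskip 0.5cm
\centerline{\bf 2. A family of rational maps}
\vskip 0.5cm

Let $E(r)$ be the set of integers $mp^j+(p^j-1)/2$ with $1\le m\le (p-1)/2$ and $1\le p^j<r$, and fix $k\in E(r)$. By [L3, Lemma 1], no $\binom{2k}{i}$ with $0\le i\le 2k$ is divisible by $p$. In particular $p$ divides neither $2k$ nor $2k-1$. In $\F_p$ we put
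$$\theta_k=(-1)^k2^{-2k}\binom{2k}{k},\qquad \omega_k=-(2k\theta_k)^{-2},\qquad w_i=(-1)^i\binom{2k-1}{i},$$
with $w_{-1}=w_{2k}=0$. The functions $(H)$ of [L3] can then be written
$$h_i(X)=\frac{(w_i-w_{i-1})\theta_kX}{(\theta_k+w_iX)(\theta_k+w_{i-1}X)}\qquad\text{for}\quad 0\le i\le 2k .$$

Let $C_0\in\F_q^*$. We call $\gamma\in\F_q^*$ \emph{persistent} for $C_0$ if the maps $x\mapsto C_0h_i(x^r)$ can be applied to $\gamma$ repeatedly, in any order, without meeting a pole. All the values obtained are then in $\F_q^*$. We set
$$c=\theta_k/C_0,\qquad F=\F_p(C_0),\qquad \sigma(y)=cy^r,$$
and we let $V\subset F$ be the $\F_p$-space spanned by $1,\sigma(1),\sigma^2(1),\dots$. Note that $V=F$ if $C_0^r=C_0$ or if $[F:\F_p]\le2$. Finally we put
$$\phi(y)=b(y+u/y),\qquad\text{where}\quad b=-1/(2k),\quad u=1-2k\quad\text{in }\F_p^*.$$

\noindent{\bf Lemma 1.} \emph{1) The set $S=\{\theta_k/\gamma:\gamma\text{ persistent for }C_0\}\subset\F_q^*$ satisfies $S+V=S$ and $\phi(S)\subset S$.
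\newline 2) If the degree of $\gamma$ over $F$ is not a power of two, then $\gamma$ is persistent.}

\noindent Proof: In the variable $y=\theta_k/x$, the map $x\mapsto C_0h_i(x^r)$ becomes $\sigma\circ H_i$, where
$$H_i(y)=\frac{(y+w_i)(y+w_{i-1})}{(w_i-w_{i-1})y}.$$
So $S$ is the largest subset of $\F_q^*$ mapped into itself by every $\sigma\circ H_i$. We have $H_0(y)=y+1$ and $H_{2k}(y)=y-1$. As $S$ is finite and $\sigma$ is injective, $\sigma(S+1)=S=\sigma(S-1)$. Hence $S+2=S$, then $S+\F_p=S$, $\sigma(S)=S$ and $H_i(S)\subset S$. The first point follows, because $\sigma$ is additive and $H_1-\phi$ is a constant in $\F_p$.

For the second, $y$ has degree at most two over $F(H_i(y))=F(\sigma(H_i(y)))$. So the odd part of the degree over $F$ never changes, and $0$ is never reached.

\vskip 0.5cm
\centerline{\bf 3. Continued fractions of type $(r,l,k)$}
\vskip 0.5cm

Put $P_k=(T^2-1)^k$ and $Q_k=\int_0^T(x^2-1)^{k-1}dx$. Both can be reduced modulo $p$. Let $l\geq1$ and $\lambda_1,\dots,\lambda_l,\epsilon_1,\epsilon_2\in\F_q^*$. By [L3] there is a unique $\alpha=[\lambda_1T,\dots,\lambda_lT,\alpha_{l+1}]\in\F(q)$ with
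$$\alpha^r=\epsilon_1P_k\alpha_{l+1}+\epsilon_2Q_k .$$
It is said to be of type $(r,l,k)$. Let $A_1=T$, and let $A_{i+1}$ be the polynomial part of $A_i^r/P_k$. Let $f(n)=(2k+1)n+l-2k$ for $n\geq1$. Put $i(f(n))=i(n)+1$, and $i(n)=1$ if $n$ is not a value of $f$. Then $\alpha$ is \emph{perfect} if $a_n\in\F_q^*A_{i(n)}$ for all $n\geq1$. The characterization given in [L3, Theorem B] reads as follows.

\noindent{\bf Proposition A (Lasjaunias).} \emph{The continued fraction $\alpha$ is perfect if and only if $(II)$ holds together with $(III_1)$ or $(III_2)$.
\newline $(II)$ The elements $\delta_1=2k\theta_k\lambda_1^r+\epsilon_2$ and $\delta_n=2k\theta_k\lambda_n^r-(\omega_k\delta_{n-1})^{-1}$, for $2\le n\le l$, are not zero.
\newline $(III_1)$ We have $\delta_l=4k^2\theta_k(\epsilon_1/\epsilon_2)^r$.
\newline $(III_2)$ This equality fails, and $\gamma_1,\dots,\gamma_l$ are persistent for $C_0$, where}
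$$\gamma_1^r=(4k^2\theta_k\epsilon_1^r\delta_l^{-1}-\epsilon_2^r)\theta_k\delta_1^{-r},\quad
\gamma_n=\frac{\gamma_{n-1}}{\delta_n\delta_{n-1}\omega_k},\quad
C_0=\frac{\gamma_l\epsilon_1^r}{(\delta_1\gamma_1)^{r}\delta_l\omega_k}.$$

In [L3], condition $(III_2)$ asks that $\gamma_{f(n)+i}=C_0h_i(\gamma_n^r)$ define an infinite sequence in $\F_q^*$, which is the same thing. For perfect $\alpha$, all partial quotients are given there explicitly. It is also observed that the sequence exists if the degree of $C_0$ over $\F_p$ is a power of two and those of $\gamma_1,\dots,\gamma_l$ are not. The second point of Lemma 1 is the same argument, carried out over $F$. The following conjectures are made in [L3, Section 4].

$(C_1)$ This sufficient condition is also necessary.

$(C_2)$ As a consequence of $(C_1)$, case $(III_2)$ cannot occur when $s$ is a power of two, and in particular over a prime field.

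$(C_3)$ Take $k=1$. Let $\mathcal P(p)$ be the set of monic irreducible factors, in $\F_p[x]$, of the numerators and denominators of all compositions of $h_0,h_1,h_2$. Then $\mathcal P(p)$ is the set of all monic irreducible polynomials whose degree is a power of two. (One inclusion is clear.)

\vskip 0.5cm
\centerline{\bf 4. A criterion for perfect continued fractions}
\vskip 0.5cm

In the statements below, $M$ is a sufficiently large absolute constant.

\noindent{\bf Theorem B.} \emph{Let $k\in E(r)$ and $C_0\in\F_q^*$. Assume one of the following:
\newline (a) $s\le3$;
\newline (b) $p\geq Ms^2$;
\newline (c) $V=F$, and either $4$ does not divide $[\F_q:F]$ or $|F|\geq Ms^2$.
\newline Then $\gamma\in\F_q^*$ is persistent for $C_0$ if and only if its degree over $\F_p(C_0)$ is not a power of two.}

\emph{Under these assumptions, a continued fraction of type $(r,l,k)$ satisfying $(II)$ but not $(III_1)$ is therefore perfect if and only if none of the $l$ degrees $[\F_p(C_0,\gamma_n):\F_p(C_0)]$, $1\le n\le l$, is a power of two.}

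Case (c) puts no restriction on $p$. For instance, if $r$ is a power of $q$, it covers all but $O(s^2)$ of the $q-1$ values of $C_0$. Our second theorem has no upper bound on $s$.

\noindent{\bf Theorem C.} \emph{Let $p\geq M$, let $s$ be any power of two and let $k\in E(r)$. Then at most $(Mp)^{s/2}$ elements of $\F_q^*$ are persistent for some $C_0\in\F_q^*$.}

We now return to the three conjectures.

\noindent{\bf Corollary D.} \emph{1) Let $s$ be a power of two, with $s\le 2$ or $p\geq Ms^2$. A continued fraction of type $(r,l,k)$ in $\F(q)$ is perfect if and only if $(II)$ and $(III_1)$ hold.
\newline 2) Let $p,q,r$ and $k\in E(r)$ be arbitrary. Let $C_0\in\F_q^*$, $C_0\neq-\theta_k$, be such that $[\F_q:\F_p(C_0)]$ is not a power of two. Then $C_0$ is the constant of a perfect continued fraction of type $(r,1,k)$ in case $(III_2)$.}

Thus $(C_2)$ holds over every $\F_p$ and $\F_{p^2}$, and for each $s$ apart from finitely many $p$. On the other hand $(C_1)$ is false in every odd characteristic: take $q=p^9$ and $C_0$ of degree three.

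\noindent{\bf Corollary E.} \emph{Let $d$ be a power of two. If $d\le2$ or $p\geq Md^2$, every monic irreducible polynomial of degree $d$ belongs to $\mathcal P(p)$. If $p\geq M$ then, whatever $d$ is, at most $(Mp)^{d/2}/d$ of them lie outside $\mathcal P(p)$.}

There are about $p^d/d$ such polynomials. So for each fixed $p>M$ the proportion of exceptions to $(C_3)$ tends to zero exponentially with the degree.

We do not prove $(C_3)$ in full, and we do not know whether the criterion of Theorem B holds without any assumption. Our method stops where Weil's bound does: it says nothing about character sums over $\F_p$ of degree beyond $\sqrt p$, or about subsets of $\F_q$ with fewer than $\sqrt q$ elements.

\vskip 0.5cm
\centerline{\bf 5. Proofs of the theorems and corollaries}
\vskip 0.5cm

The idea is the following. Up to homographies $\phi$ is the squaring map, a classical fact also used in the construction of irreducible polynomials (see [BM]). Hence a set which is almost equal to its inverse image under $\phi$ is almost invariant under square roots of some of its symmetries. These square roots carry us up the tower of quadratic extensions. Lemma 5.2 shows that the loss does not depend on the height of the tower.

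We use two classical results. The first is Weil's theorem [W].

$(W)$ An absolutely irreducible affine plane curve of degree at most $D$ over $\F_N$ has $N+O(D^2\sqrt N)$ points. Let $R$ be a quotient of polynomials of degree at most $D$ over $\F_N$, which is not a square in the function field of the curve over $\Fb$. Then the sum of the quadratic character of $R$ over these points is $O(D^2\sqrt N)$. On a line it is $O(D\sqrt N)$.

The second is Dickson's classification ([D], see also [F]), for $p\geq11$.

$(D_1)$ A subgroup of $\PGL(\F_p)$ not containing $\PSL(\F_p)$ has order at most $60$, or preserves a set of one or two points of $\PP^1(\Fb)$.

$(D_2)$ A finite subgroup of $\PGL(\Fb)$ containing $\PSL(\F_p)$ is $\PSL(E)$ or $\PGL(E)$ for a finite field $E$. (No conjugation is needed, since $0,1,\infty$ are fixed points of elements of order $p$ of the subgroup.)

Let $F_0\subset K$ be finite fields of characteristic $p$. Put $d=[K:F_0]$, and let $2^n$ be the largest power of two dividing $d$. For $0\le i\le n$ let $F_i\subset K$ have degree $2^i$ over $F_0$. Put $N_i=|F_i|$, $N=N_0$, $G_i=\PGL(F_i)$ and $G_i^+=\PSL(F_i)$, so that
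$$G_0^+\subset G_0\subset G_1^+\subset G_1\subset\dots\subset G_n .$$
These groups and $\phi$ act on $\PP=K\cup\{\infty\}$. For real functions on $\PP$ we use the scalar product $\langle f,g\rangle=\sum f(y)g(y)$ and its norm. We have $\|f\circ\phi\|\le\sqrt2\|f\|$. The average over a group $G$ is denoted by $\Pi_G$, and $\Pi=\Pi_{G_n}$.

We put $\tau_a(y)=y+a$, $\iota(y)=u/y$ and $\kappa=4b^2u$. Then $\phi\circ\iota=\phi$, and the critical values of $\phi$ are $\pm\sqrt\kappa$. A point $y$ has $1+\eta(y)$ preimages in $\PP$, where $\eta(\infty)=1$ and otherwise $\eta(y)$ is the quadratic character of $y^2-\kappa$ in $K$. We set
$$\eta_0(y)=N^{-1}\sum_{a\in F_0}\eta(y+a).$$
A function or a set is called \emph{periodic} if it is invariant under $\tau_a$ for all $a\in F_0$.

Let $\T$ be the group of homographies over $\Fb$ fixing both $\pm\sqrt u$. The group $\T_i=\T\cap G_i$ consists of the identity and the maps $(ty+u)/(y+t)$ with $t\in F_i$, $t^2\ne u$. It is cyclic of order $N_i\pm1$ and is not contained in $G_i^+$. In the coordinate $(y+\sqrt u)/(y-\sqrt u)$, the group $\T$ acts by multiplications and $(y+u/y)/2$ is the squaring map. So, with $\beta(y)=2by$, we have
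$$\phi\circ g=\hat g\circ\phi\quad\text{for}\quad g\in\T,\qquad\text{where}\quad\hat g=\beta g^2\beta^{-1}.\eqno{(1)}$$
If $g\in\T_i$ then $\hat g\in G_i^+$. For $i<n$, the index of $\T_i$ in the cyclic group $\T_{i+1}$, of order $N_i^2-1$, is even. We can therefore fix $\zeta_i\in\T_{i+1}\setminus G_i$ with $\zeta_i^2\in\T_i$. Then $\hat\zeta_i\in G_i$.

\vskip 0.2cm
\noindent{\bf Lemma 5.1.} \emph{Let $j<n$. Let $v$ be invariant under $G_j^+$ and orthogonal to the functions invariant under $G_{j+1}^+$.
\newline 1) For $g\in G_{j+1}\setminus G_j$ we have $|\langle v,v\circ g\rangle|\ll N_j^{-1/2}\|v\|^2$.
\newline 2) If $v'$ is invariant under the squares of $\T_{j+1}$, then}
$$|\langle v,v'\rangle|+|\langle v\circ\phi,v'\rangle|\ll N_j^{-1/4}\|v\|\,\|v'\|.$$

\noindent Proof: We use the multiplicity argument of Sarnak and Xue [SX] and Gowers [G]. Put $H=G_j^+$ and $H'=g^{-1}Hg$, both contained in $G=G_{j+1}^+$. Let $\bar g$ be the conjugate of $g$ over $F_j$. Every element of $H\cap H'$ commutes with $g^{-1}\bar g\neq1$. So its matrix commutes or anticommutes with a fixed invertible nonscalar matrix. The invertible solutions of each condition lie in a space of dimension two, whence $|H\cap H'|\le2(N_j+1)$.

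In the regular representation of $G$, the positive operator $\Pi_H\Pi_{H'}\Pi_H$ has trace $|G|\,|H\cap H'|/|H|^2\ll N_j$. Every nontrivial irreducible representation has degree, hence multiplicity, at least $(N_j^2-1)/2$ by a theorem of Frobenius. So the operator has norm $O(1/N_j)$ in each of them. Thus $\|\Pi_{H'}v\|\ll N_j^{-1/2}\|v\|$. Since $v\circ g$ is invariant under $H'$, this gives the first point.

Let $\Gamma$ be the group of squares of $\T_{j+1}$, and $\hat\Gamma$ its image under $g\mapsto\hat g$. Both have order $\gg N_j^2$ and meet $G_j$ in $O(N_j)$ elements. By the first point, $\|\Pi_\Gamma v\|^2=\langle v,\Pi_\Gamma v\rangle\ll N_j^{-1/2}\|v\|^2$, and likewise for $\hat\Gamma$. Finally $\langle v,v'\rangle=\langle\Pi_\Gamma v,v'\rangle$ and, by (1), $\langle v\circ\phi,v'\rangle=\langle(\Pi_{\hat\Gamma}v)\circ\phi,v'\rangle$. This proves the lemma.

\vskip 0.2cm
\noindent{\bf Lemma 5.2.} \emph{If $N$ exceeds an absolute constant, every periodic function $f$ satisfies $\|f-\Pi f\|\ll\|f\circ\phi-f\|$.}

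\noindent Proof: Put $A=\|f-\Pi f\|$ and $B=\|f\circ\phi-f\|$. We have an orthogonal decomposition $f=f_*+\mu+\nu+\Pi f$, where $f_*=f-\Pi_{G_0^+}f$ and
$$\mu=\sum_{i\le n}\mu_i,\quad\mu_i=(\Pi_{G_i^+}-\Pi_{G_i})f,\qquad
\nu=\sum_{i<n}\nu_i,\quad\nu_i=(\Pi_{G_i}-\Pi_{G_{i+1}^+})f .$$
Lemma 5.1 applies to $v=\mu_j$ and $v=\nu_j$ for $j<n$. Note that $\sum_jN_j^{-1/4}\ll N^{-1/4}$.

First, $\phi\circ\iota=\phi$ gives $\|f\circ\iota-f\|\le2B$. Every element of $G_0^+$ is a product of at most four elements $\tau_a$ or $\iota\tau_a\iota$ with $a\in F_0$. Hence $\|f_*\|\ll B$.

Secondly, $\|\mu\|^2=\langle f,\mu\rangle\le\langle f\circ\phi,\mu\rangle+B\|\mu\|$. The function $\mu_i$ changes sign under the elements of $\T_i\setminus G_i^+$. If $v$ is invariant under $G_j^+$, then $v\circ\phi$ is invariant under $\T_j$ by (1), so it is orthogonal to $\mu_i$ for $i\le j$. Thus $\Pi f$ and $\mu_n$ contribute nothing to $\langle f\circ\phi,\mu\rangle$. To $v=\mu_j$ and $v=\nu_j$ with $j<n$ we apply Lemma 5.1, with $v'=\sum_{i>j}\mu_i$. Together with the bound for $f_*$, this gives
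$$\|\mu\|\ll B+N^{-1/4}A .$$

Thirdly, put $\nu_i'=\nu_i-\nu_i\circ\zeta_i$ and $\nu'=\sum\nu_i'$. The function $\nu_i'$ is invariant under $\T_i$ and changes sign under $\zeta_i$. So the $\nu_i'$ are mutually orthogonal, and $\|\nu'\|\le2A$. For the same reason:
\newline -- $\Pi f$ and $(\Pi f)\circ\phi$, being invariant under $\T_n$, are orthogonal to $\nu'$;
\newline -- $\nu_j$ is orthogonal to $\nu_i'$ for $i<j$;
\newline -- $\nu_j\circ\phi$, being invariant under $\T_j$ and $\zeta_j$, is orthogonal to $\nu_i'$ for $i\le j$.

Lemma 5.1 gives $\langle\nu_j,\nu_j'\rangle=(1+O(N^{-1/2}))\|\nu_j\|^2$. It also bounds the products of $\nu_j$ and $\nu_j\circ\phi$ with $\sum_{i>j}\nu_i'$. Therefore
$$\langle f-f\circ\phi,\nu'\rangle=\|\nu\|^2+O\big(N^{-1/4}A^2+(\|f_*\|+\|\mu\|)A\big),$$
and the left side is at most $2AB$. Adding the three estimates, we find $A^2\ll AB+N^{-1/4}A^2$. For large $N$ the lemma follows.

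\vskip 0.2cm
\noindent\emph{Proof of Theorem B:}

By Lemma 1, we must show that $S$ has no element whose degree over $F$ is a power of two. Suppose that it has one. Among the extensions of $F$ of such a degree, let $K$ be the smallest which meets $S$, and replace $S$ by $S\cap K$. We still have $S+V=S$ and $\phi(S)\subset S$. Since $0\notin S$, the set $S$ does not meet $V$.

\emph{Case (b), and case (c) with $|F|\geq Ms^2$.} Take $F_0=\F_p$ in the first case and $F_0=F$ in the second. Then $N\geq Md^2$, $p$ does not divide $d$, and $S$ is invariant under translation by $F_0+cF_0$. Let $f$ be the indicator function of $S$ and $g=f-\Pi f$. Computing on each orbit of $G_n$, we see that $\|g\|_1=\sum|g(y)|$ equals $2\|g\|^2$.

Choose $t\in F_n$ such that $t^2-\kappa$ is not a square in $F_n$, hence not in $K$. The map $(ty+\kappa)/(y+t)$ belongs to $G_n$ and changes $\eta$ into $-\eta$. So $\langle\Pi f,\eta\rangle=0$. Since $S\subset\phi^{-1}(S)$, Lemma 5.2 gives
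$$\|g\|_1\ll\|f\circ\phi-f\|^2=|\phi^{-1}(S)|-|S|=\langle f,\eta\rangle=\langle g,\eta_0\rangle.\eqno{(2)}$$

We bound the last sum from above. The point $\infty$ contributes at most $0$. Let $y\in K$ with $[K:F_0(y)]$ odd, and let $R$ be the minimal polynomial of $-y$ over $F_0$. For $a\in F_0$, $\eta(y+a)$ is the quadratic character in $F_0$ of $R(a+\sqrt\kappa)R(a-\sqrt\kappa)$. The two factors are monic, squarefree, and distinct because $p$ does not divide $\deg R$. So $\eta_0(y)\ll d/\sqrt N$ by $(W)$.

If $d$ is even, there remain the points of the subfield $L$ of index two in $K$. If $c\in L$, then $S\cap L$ is empty by the choice of $K$. On $L$ we then have $g\le0\le\eta_0$, and the contribution is at most $0$. If $c\notin L$, we use, for $x\in F_n$,
$$|g(y)|\le|g(y+x)|+|f(y)-f(y+x)|.$$
We sum over $y\in L$ and average over $x$. The first term gives at most $\|g\|_1/N$, since $|L\cap F_n|\le|F_n|/N$. The second term is invariant under translation by $cF_0$, and its sum over $K$ is at most $2\|g\|_1$. So its sum over $L$ is at most $2\|g\|_1/N$.

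In all cases (2) yields $\|g\|_1\ll(d/\sqrt N)\|g\|_1$, so $g=0$ if $M$ is large. Hence $S$ is invariant under $G_n$ and $\tau_c$. These generate a group which is transitive on $\PP$. In case (c) this is because $F_n=K$. In case (b) it follows from $(D_2)$ and $F_n(c)=K$, the degree $[K:F_n(c)]$ being both odd and a power of two. This contradicts $0\notin S$.

\emph{Case (c) with $[\F_q:F]$ not divisible by $4$.} Since $S$ does not meet $F$, we have $K=F(\xi)$ with $\xi\notin F$ and $\xi^2\in F$. Also $S=F+\xi Y$ for some nonempty $Y\subset F^*$. Put $N=|F|$. For $t\in Y$ and $a\in F$, the coefficient of $\xi$ in $\phi(a+t\xi)$ is $bt(1-u/(a^2-t^2\xi^2))$. Letting $a$ vary, we get $|Y|\geq(N+1)/2$. The $N+1$ elements of norm $u$ are sent into $F$ by $\phi$, so they are not in $S$. At most two of them have the same coefficient of $\xi$. Hence $|F\setminus Y|\geq(N+1)/2$ as well, which is impossible.

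\emph{Case (a).} The previous case applies unless $K=F=\F_{p^3}$ and $V$ is a plane, say $V=\{x:\Tr(\xi x)=0\}$. If $\xi\in\F_p$, then $V^r=V$, and $\sigma(V)=V$ gives $cV=V$ and $V=F$. So $\xi$ and $\xi^2$ are not in $\F_p$. Take $y\in S$, put $t=\Tr(\xi y)\neq0$, and consider the ternary cubic form over $\F_p$
$$\Phi(x)=\mathrm{N}_{K/\F_p}(x)\big(u\,\Tr(\xi x)\Tr(\xi/x)+t^2\big).$$
A zero $x\neq0$ of $\Phi$ could be scaled so that $\Tr(\xi x)=t$. Then $x\in S$ and $\phi(x)\in V$, which is impossible. A plane cubic over $\F_p$ with no rational point is a union of three lines over $\Fb$. Indeed a smooth cubic has a point by Hasse's theorem, the singular point of an irreducible cubic is rational, and so is the line accompanying an irreducible conic.

Let $X_1,X_2,X_3$ be the conjugates of $\xi x$, and $e_1,e_2,e_3$ those of $\xi^2$. Then $\Phi$ is proportional to
$$(X_1+X_2+X_3)(e_1X_2X_3+e_2X_1X_3+e_3X_1X_2)+u^{-1}t^2X_1X_2X_3 .$$
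The three lines must be the tangents at the three coordinate points. So this form is proportional to
$$(e_3X_2+e_2X_3)(e_3X_1+e_1X_3)(e_2X_1+e_1X_2).$$
Comparing the terms in $X_1^2$, $X_2^2$ and $X_3^2$, we get $e_2e_3=e_1e_3=e_1e_2$. Thus $\xi^2\in\F_p$, a contradiction. The proof of Theorem B is complete.

\vskip 0.2cm
We turn to Theorem C. Until the end of its proof, $F_0=\F_p$, $K=\F_q$, $d=s$ is a power of two, and $p$ is larger than a suitable absolute constant. Now $\Pi f$ is the mean value of $f$. We call $S\subset K^*$ \emph{stable} if it is periodic and $\phi(S)\subset S$. We consider the random walk on $\PP$ in which $y_{t+1}=y_t$ with probability $1/2$, and otherwise $y_{t+1}=\phi(y_t+a)$ with $a$ uniform in $\F_p$.

\vskip 0.2cm
\noindent{\bf Lemma 5.3.} \emph{There is an absolute constant $\varepsilon>0$ with the following property. Let $Y\subset\PP$ be periodic with $|Y|\le|\PP|/2$, and let $f_0\geq0$ be periodic and zero outside $Y$. Give each path $(y_0,\dots,y_m)$ in $Y$ a weight equal to $f_0(y_m)$ times the probability that the walk from $y_0$ follows it. Let $W>0$ be the total weight and $\E^*$ the weighted mean. Then}
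$$\sum_{t=1}^m\E^*\eta_0(y_t)\geq4\varepsilon m-4\log\big(|Y|^{1/2}\|f_0\|/W\big).$$

\noindent Proof: Let $f$ be periodic and zero outside $Y$. Then $\|f-\Pi f\|^2\geq\|f\|^2/2$. By Lemma 5.2, $\|f\circ\phi-f\|^2\geq8\varepsilon\|f\|^2$ for an absolute $\varepsilon\in(0,1/4)$. Also $\|f\circ\phi\|^2=\langle f^2,1+\eta_0\rangle$. With $\rho=1-\varepsilon+\eta_0/4>0$, the parallelogram law gives
$$\|(f+f\circ\phi)/2\|^2\le\langle f^2,1-2\varepsilon+\eta_0/2\rangle\le\|\rho f\|^2 .$$
Define $f_{t+1}$ as follows: take $f=f_t/\rho$, average $(f+f\circ\phi)/2$ over the translations by $\F_p$, and restrict to $Y$. Then $\|f_m\|\le\|f_0\|$, and
$$|Y|^{1/2}\|f_0\|\geq\sum_yf_m(y)=W\,\E^*\prod_{t=1}^m\rho(y_t)^{-1}.$$
We conclude by Jensen's inequality and $-\log\rho\geq\varepsilon-\eta_0/4$.

\vskip 0.2cm
A \emph{word} of length $j$ is a composition $\psi=\tau_{a_j}\phi\tau_{a_{j-1}}\cdots\phi\tau_{a_0}$. Its \emph{segments} are the words $\tau_{a_i}\phi\cdots\phi\tau_{a_0}$ with $0\le i\le j$. Means and probabilities over words refer to a uniform choice of $(a_0,\dots,a_j)\in\F_p^{j+1}$. Put $\iota_a=\tau_{-a}\iota\tau_a$, so that $\phi\tau_a\iota_a=\phi\tau_a$. For given $y$ and $y'$, at most two values of $a$ satisfy $\iota_a(y)=y'$. Hence $(D_1)$ shows that
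$$\text{a group containing more than 60 of the $\iota_a$, $a\in\F_p$, contains $G_0^+$.}\eqno{(3)}$$

\noindent{\bf Lemma 5.4.} \emph{There is an absolute constant $M_1$ such that every stable set with $|S|\le|\PP|/2$ satisfies $|S|\le M_1^d\sqrt q$.}

\noindent Proof: For a word $\psi$, let $\Lambda(\psi)\subset\Fb$ be the set of points where $\psi^2-\kappa$ has odd order. It has even cardinality, and
$$\Lambda(\psi\phi\tau_a)=\phi^{-1}\big(\Lambda(\psi)\setminus\{\pm\sqrt\kappa\}\big)-a.\eqno{(4)}$$

We claim that three nonempty sets which follow one another by (4) cannot all be invariant under $G_0^+$. Otherwise their stabilizers are of the form $(D_2)$, and so are normalized by $\beta$. By (1) and (4), the number of elements of $\T$ in the stabilizer doubles at each step. This number is $|E|\pm1$ or half of it, the sign depending only on $E$. For $p\geq11$ two such numbers are never in the ratio $4$. The claim follows.

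Let $\pi_j$ be the maximum, over nonempty $\Lambda$, of the probability that a word of length $j$ has $\Lambda(\psi)=\Lambda$. We have $\pi_0=1/p$. Given $a$, the left side of (4) leaves at most four choices for $\Lambda(\psi)$, so $\pi_{j+1}\le4\pi_j$. The left side is invariant under $\iota_a$. By (3) it leaves at most $60$ choices for $a$, unless it is invariant under $G_0^+$. With the claim we get $\pi_{j+3}\ll\pi_j/p$. Hence
$$\sum_j\pi_j\ll1/p\qquad\text{and}\qquad\pi_j\le1/q\quad\text{for}\quad j\geq6d .$$
The only nonempty set which (4) turns into the empty set is $\{\pm\sqrt\kappa\}$. So, for every length, $\Lambda(\psi)$ is empty with probability $O(1/p)$.

We may assume that $S$ is not empty. Let $e_j$ be the mean of $\eta(\psi(y))$ over $y\in S$ and words of length $j$. Apply Lemma 5.3 with $Y=S$, with $f_0$ its indicator function and with $m=\lceil6d/\varepsilon\rceil$. The walk never leaves $S$, so $W=|S|$ and
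$$\frac1m\sum_{t=1}^m\sum_{j=0}^t\binom tj2^{-t}e_j\geq4\varepsilon .$$
The left side is a convex combination of $e_0,\dots,e_m$ with coefficients at most $2/m$. The indices $j<6d$ contribute at most $2\varepsilon$. So $e_j\geq2\varepsilon$ for some $j$ with $6d\le j\le m$.

Let $g(y)$ be the mean of $\eta(\psi(y))$ over words of this length, the terms with $\Lambda(\psi)$ empty being replaced by $0$. Then $\sum_{y\in S}g(y)\geq\varepsilon|S|$. If $\Lambda(\psi)\neq\Lambda(\psi')$, then $\langle\eta\circ\psi,\eta\circ\psi'\rangle\ll2^j\sqrt q$ by $(W)$. By the Cauchy--Schwarz inequality,
$$\varepsilon^2|S|\le\|g\|^2\ll q\pi_j+2^j\sqrt q\ll2^m\sqrt q .$$
This proves the lemma.

\vskip 0.2cm
It remains to exclude stable sets with more than $|\PP|/2$ elements. For this we count the points which a word sends into a subfield.

\vskip 0.2cm
\noindent{\bf Lemma 5.5.} \emph{Let $d\geq2$ and let $L$ be the subfield of index two in $K$. There are $a,e\in\F_p$ such that, with $\Psi=\tau_a\phi\tau_e\phi$, the set $Z$ of those $y\in K$ for which $\Psi(y)$ has norm $u$ over $L$ has the following properties. For every word $\psi$ of length $j$ and every segment $\psi_1$ of $\psi$,}
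$$|\psi^{-1}(Z)|=\sqrt q+O(4^jq^{1/4}),\qquad
\sum_{y\in\psi^{-1}(Z)}\eta_0(\psi_1(y))\ll\frac{\sqrt q}p+4^jq^{1/4}.\eqno{(5)}$$
\emph{The mean of $|\psi^{-1}(Z)\cap\psi'^{-1}(Z)|$ over pairs of words of length $d$ is $O(4^d)$. Here inverse images are taken in $\PP$.}

\noindent Proof: We first choose $e$ and $a$. Put $F_*=\F_p(\sqrt\kappa)$, $x_\pm=e\pm\sqrt\kappa$ and $v_\pm=\phi(x_\pm)$. We have
$$(a+v)^2(\iota_a(v)^2-\kappa)=\big((a-\sqrt\kappa)(a+v)-u\big)\big((a+\sqrt\kappa)(a+v)-u\big).$$
This monic quartic in $a$ determines $v$, and it is squarefree unless $(v\pm\sqrt\kappa)^2=-4u$. Avoiding $O(1)$ values, we fix $e$ so that $v_+$ and $v_-$ are finite and distinct and both quartics are squarefree. By $(W)$, there are $\gg p$ values $a\in\F_p$ at which both are nonsquares in $F_*$. (If $F_*\neq\F_p$ they are conjugate, and we use their product.) We fix such an $a$ for which $\iota_a$ does not preserve $\{\pm\sqrt\kappa\}$.

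Let $\mathcal C_\psi$ be the plane curve $\Psi\psi(y)\cdot\Psi\psi(y')=u$, of degree $O(2^j)$. After a linear change of coordinates it is defined over $L$, and its points over $L$ are the pairs $(y,y^{\sqrt q})$ with $y\in\psi^{-1}(Z)$. We show that it is absolutely irreducible. We shall use a consequence of the Riemann--Hurwitz formula: a separable rational function has at most three \emph{even values}, that is, values all of whose preimages have even multiplicity.

Let $(y,y')$ be a generic point of a component. Put $x=\tau_e\phi\psi(y)$ and $x'=\tau_e\phi\psi(y')$, so that $\phi(x')=\iota_a(\phi(x))$. The fields $\Fb(x)$ and $\Fb(x')$ are quadratic over $\Fb(\phi(x))$ with different branch points. So $x'$ has degree two over $\Fb(x)$. Fix $a'\in\F_p$, put $R=(\psi_1+a')^2-\kappa$, and let $\Omega$ be the Galois closure over $\Fb(x)$ of $\Fb(x,y',\sqrt{R(y')})$. Its Galois group is a $2$-group, since it comes from a tower of quadratic extensions.

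The set $\PP^1(F_*)$ contains $\pm\sqrt\kappa$ and is mapped into itself by all words. So $\Fb(y',\sqrt{R(y')})$ is unramified over $\Fb(x')$ outside $\PP^1(F_*)$. By the choice of $a$, above each of $x_\pm$ there are two distinct values of $x'$, both outside $\PP^1(F_*)$. Hence $\Omega$ is unramified at $x_\pm$.

If $\Omega\cap\Fb(y)$ were larger than $\Fb(x)$, it would contain a quadratic extension of $\Fb(x)$. Two of its branch points, together with $x_\pm$, would be four even values of $\tau_e\phi\psi$. So $\Omega$ and $\Fb(y)$ are linearly disjoint over $\Fb(x)$. In particular $y$ has the full degree $2^{j+1}$ over $\Fb(x,y')$ and over $\Fb(x,x')$. By symmetry $y'$ has the full degree over $\Fb(x,x')$. Thus $y'$ has degree $2^{j+2}$ over $\Fb(y)$, and $\mathcal C_\psi$ is absolutely irreducible. Now $(W)$ gives the first formula in (5).

At a point over $L$, $\eta(\psi_1(y)+a')$ is the quadratic character in $L$ of $R(y)R(y')$. For the second formula it is therefore enough to show that $R(y)R(y')$ is a square in $\Fb(y,y')$ for only $O(1)$ values of $a'$. Suppose that it is a square. Then $\sqrt{R(y)}\in\Omega(y)$. By linear disjointness, $R(y)R_1(x)$ is a square in $\Fb(y)$ for some nonzero rational function $R_1$.

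Put $z=\psi_1(y)$. Since $x$ is a function of $\phi(z)$, the set of points of the $z$-line where $R_1(x)$ has odd order is invariant under $\iota$. This set differs from $\{-a'\pm\sqrt\kappa\}$ only by even values of $\psi_1$. So either $-a'+\sqrt\kappa$ is an even value of $\psi_1$, or its image under $\iota$ is an even value or one of $-a'\pm\sqrt\kappa$. This leaves at most ten values of $a'$, and (5) is proved.

Finally, $\mathcal C_{\psi\phi\tau_{a_0}}$ is invariant under $\iota_{a_0}$ acting on $y$ alone. It is not invariant under $\tau_1$ acting on $y$ alone, because the number of its points with a given generic $y'$ is a power of two. By (3), the curve leaves at most $60$ choices for $a_0$, and each choice determines $\mathcal C_\psi$. So two words of length $d$ give the same curve with probability at most $(60/p)^d$. Distinct curves have $O(4^d)$ common points by B\'ezout's theorem. With (5) this proves the last assertion.

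\vskip 0.2cm
\noindent\emph{Proof of Theorem C:}

The union over $C_0$ of the sets of Lemma 1 is stable. So it suffices to prove that $|S|\le M_1^d\sqrt q$ for every stable $S$. We use induction on $d$. If $d=1$, then $S$ is empty. Let $d\geq2$. By Lemma 5.4 we may assume that $Y=\PP\setminus S$ has at most $|\PP|/2$ elements, and we seek a contradiction.

The map $\phi\Psi$ has degree $8$ and sends $Z\cap S$ into $S\cap L$, which is stable in $L$. By induction,
$$|Z\cap S|\le8M_1^{d/2}q^{1/4}.\eqno{(6)}$$
Let $f_0(y)$ be the probability that a word of length $d$ sends $y$ into $Z\setminus S$. This function is periodic and vanishes on $S$, and $\|f_0\|\ll2^d$ by Lemma 5.5. We apply Lemma 5.3 with $m=M_2d$, where $M_2$ is a large absolute integer.

A path of the walk with $f_0(y_m)>0$ lies entirely in $Y$, because $S$ is stable. Hence $W$ is a mean of the numbers $|\psi^{-1}(Z\setminus S)|$ over words $\psi$ of length at most $m+d$. Likewise $W\,\E^*\eta_0(y_t)$ is a mean of sums of $\eta_0\circ\psi_1$ over $\psi^{-1}(Z\setminus S)$, where $\psi_1$ is a segment of $\psi$. By (5) and (6), there is $M_3$, depending only on $M_1$ and $M_2$, such that
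$$W=\sqrt q+O(M_3^dq^{1/4}),\qquad W\,\E^*\eta_0(y_t)\ll\sqrt q/p+M_3^dq^{1/4}.$$
Lemma 5.3, divided by $m$, now gives for large $p$
$$\varepsilon\ll1/M_2+1/p+(M_3p^{-1/4})^d .$$
This is false if we first choose $M_2$, and then $p$, large enough. The proof of Theorem C is complete.

\vskip 0.2cm
\noindent\emph{Proof of Corollary D:}

The first point follows from Proposition A and Theorem B, since every degree is then a power of two. For the second, take $y$ with $F(y)=\F_q$. As $c\neq-1$, the equation $X^r+X/c+1=0$ cannot hold at both $y$ and $y+1$. So we may assume that it fails at $y$. Put $\gamma=\theta_k/y$ and define $\epsilon_1,\epsilon_2,\lambda_1$ by
$$\epsilon_1^r=\omega_kC_0\gamma^{r-1},\qquad\theta_k\epsilon_2^r=-\gamma^{r-1}(\gamma+C_0),\qquad2k\theta_k\lambda_1^r=1-\epsilon_2 .$$
We have $\epsilon_2\neq0$ because $\gamma\notin F$, and $\epsilon_2\neq1$ by the choice of $y$. With $l=1$, the formulas of Proposition A return $\delta_1=1$, $\gamma_1=\gamma$ and the given $C_0$. By Lemma 1, $\gamma$ is persistent, so $(II)$ and $(III_2)$ hold.

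\vskip 0.2cm
\noindent\emph{Proof of Corollary E:}

Take $k=1$, $C_0=1$ and $r=q=p^d$. An element of $\F_q^*$ which is not persistent is a pole of a composition of $h_0,h_1,h_2$. Its minimal polynomial therefore lies in $\mathcal P(p)$, and so does the polynomial $x$. It remains to apply Theorems B and C, each missing polynomial accounting for $d$ persistent elements.

\vskip 0.5cm
\centerline{\bf References}
\vskip 0.3cm
\parindent=0pt \parskip=3pt

[AL] Kh. Ayadi and A. Lasjaunias, On a quartic equation and two families of hyperquadratic continued fractions in power series fields, Moscow J. Comb. Number Theory 6 (2016), no. 2--3, 14--37.

[BM] A. Bassa and R. Menares, The R-transform as a power map and its generalisations to higher degree, arXiv:1909.02608.

[BS] L. Baum and M. Sweet, Continued fractions of algebraic power series in characteristic 2, Ann. of Math. 103 (1976), 593--610.

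[D] L. E. Dickson, Linear Groups with an Exposition of the Galois Field Theory, Teubner, 1901, Chapter XII.

[F] X. Faber, Finite $p$-irregular subgroups of $\PGL(k)$, arXiv:1112.1999.

[G] W. T. Gowers, Quasirandom groups, Combin. Probab. Comput. 17 (2008), 363--387.

[L1] A. Lasjaunias, Continued fractions for hyperquadratic power series over a finite field, Finite Fields Appl. 14 (2008), 329--350.

[L2] A. Lasjaunias, On Robbins' example of a continued fraction expansion for a quartic power series over $\F_{13}$, J. Number Theory 128 (2008), 1109--1115.

[L3] A. Lasjaunias, Algebraic continued fractions in $\F_q((T^{-1}))$ and recurrent sequences in $\F_q$, Acta Arith. 133 (2008), 251--265; arXiv:0805.4512.

[LY] A. Lasjaunias and J.-Y. Yao, Hyperquadratic continued fractions in odd characteristic with partial quotients of degree one, J. Number Theory 149 (2015), 259--284.

[MR] W. Mills and D. Robbins, Continued fractions for certain algebraic power series, J. Number Theory 23 (1986), 388--404.

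[SX] P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, Duke Math. J. 64 (1991), 207--227.

[W] A. Weil, Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent, Hermann, 1948.

\end{document}
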